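\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathfrak{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\rigdim}{rigdim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\KZ}{KZ}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sg}{sg}

\newtheorem{numberingthm}{Theorem}[subsection]
\theoremstyle{plain}
\newtheorem{Theorem}[numberingthm]{Theorem}
\newtheorem{Prop}[numberingthm]{Proposition}
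\newtheorem{Lemma}[numberingthm]{Lemma}
\newtheorem{Cor}[numberingthm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{Def}[numberingthm]{Definition}
\newtheorem{Example}[numberingthm]{Example}

\begin{document}
\baselineskip=14pt

\title[Rigidity dimensions of symmetric groups and Hecke algebras]{Rigidity dimensions of symmetric groups and Hecke algebras and the optimality of Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rigidity dimension of a self-injective algebra measures how closely it can be approximated by algebras of finite global dimension. We determine this invariant for the blocks of symmetric groups. In characteristic $p$ it equals $2(p-1)$ for every non-semisimple block, so no algebra of finite global dimension gives a better approximation than the Schur algebra.

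More generally, we bound the rigidity dimension of the blocks of Iwahori--Hecke algebras of all finite Coxeter groups, over any field, in terms of their parabolic subalgebras. When no parameter equals $-1$, the bound is attained in type $A$ by the $q$-Schur algebra, and over the complex numbers in all types by category $\mathcal{O}$ of the rational Cherednik algebra. As applications, we treat Ariki--Koike algebras and we bound the Hemmer--Nakano dimension of all quasi-hereditary covers with a duality.
\end{abstract}

\maketitle

\section{Introduction}

Self-injective algebras are often studied through larger algebras of finite global dimension. Symmetric groups are studied through Schur algebras, and Hecke algebras through $q$-Schur algebras or through category $\cO$ of a rational Cherednik algebra. In each case a Schur functor identifies extension groups on the two sides in a range of degrees. This range is governed by the dominant dimension of the larger algebra \cite{KN, HN, FK}.

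A given algebra has many approximations of this kind, and one would like to know which are the best. Chen, Fang, Kerner, Koenig and Yamagata \cite{CFKKY} made the problem precise by introducing the \emph{rigidity dimension}. Computing it requires control over generators of arbitrary size, and the exact values in the literature mostly concern algebras of finite representation-type (see for instance \cite{CM}). The aim of this paper is to compute it for symmetric groups and Hecke algebras, whose blocks are usually wild \cite{EN}.

\subsection*{Setup}

Let $A$ be a finite-dimensional self-injective algebra over a field $k$. A \emph{resolution} of $A$ is an algebra $\End_A(M)^{op}$ of finite global dimension, where $M$ is a generator. The rigidity dimension $\rigdim A$ is the supremum of the dominant dimensions of all resolutions of $A$.

Lower bounds come from examples. If $k$ has characteristic $p\leq n$, the Schur algebra $S(n,n)$ is a resolution of $k\cS_n$ with dominant dimension $2(p-1)$ \cite{KN, FK}. For $q$-Schur algebras the value is $2(e-1)$, where $e$ is the quantum characteristic \cite{FM}.

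The main known source of upper bounds is \cite[Section 3.2]{CFKKY}, which bounds the rigidity dimension through the degree of a non-nilpotent Hochschild class and proves that it is finite for non-semisimple group algebras. Applied to the cohomology class of $\cS_n$ of degree $2(p-1)$, this method gives the bound $2p-1$. It therefore does not decide whether the Schur algebra is optimal. For Hecke algebras one also has to find the classes. The published general results on their Hochschild cohomology concern classical types in characteristic zero \cite{Li}.

Let $\cH$ be the Iwahori--Hecke algebra of a finite Coxeter system $(W,S)$, with quadratic relations $(T_s-q_s)(T_s+1)=0$ and $q_s\in k^\times$. For a non-semisimple block $B$ of $\cH$, put
$$\rho(B)=\min\{\,|I|\colon I\subseteq S \text{ and some $B$-module is not projective over } \cH_I\,\},$$
where $\cH_I$ is the parabolic subalgebra attached to $I$. The equality $\rho(B)=1$ can hold only if some $q_s$ equals $-1$.

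\subsection*{Main results}

Our first result is an upper bound that holds in all types and all characteristics.

\begin{thmintro}[see Theorem \ref{upper}]\label{thmA}
Let $k$ be any field and let $B$ be a non-semisimple block of $\cH$. If $\rho(B)\geq 2$ or $k$ has characteristic two, then $\rigdim B\leq 2\rho(B)$. In the remaining case $\rigdim B\leq 3$.
\end{thmintro}

The classical resolutions attain this bound.

\begin{thmintro}[see Theorems \ref{typeA}, \ref{complex} and \ref{AK}]\label{thmB}
The following assertions hold.
\begin{enumerate}
\item Over any field of characteristic $p>0$, every non-semisimple block of $k\cS_n$ has rigidity dimension $2(p-1)$.
\item Over any field, if $q\neq -1$ has quantum characteristic $e$, then every non-semisimple block of $\cH_q(\cS_n)$ has rigidity dimension $2(e-1)$.
\item Let $k=\C$, let $W$ be any finite Coxeter group and let $B$ be a non-semisimple block of $\cH$. The corresponding block of category $\cO$ has dominant dimension $2\rho(B)$. If $\rho(B)\geq 2$, then $\rigdim B=2\rho(B)$.
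\item A non-semisimple Ariki--Koike algebra over $\C$, with $q\neq -1$ and distinct non-zero parameters $Q_1,\ldots,Q_m$, has rigidity dimension $2\min\{e-1,\delta+1\}$. Here $\delta$ is the least $d\geq 0$ such that $Q_i=q^dQ_j$ for some $i\neq j$.
\end{enumerate}
\end{thmintro}

Theorem \ref{thmA} also shows that no quasi-hereditary cover of $B$ with a simple preserving duality has Hemmer--Nakano dimension larger than $\rho(B)-2$ (Corollary \ref{HNbound}). Two questions are left open. When $\rho(B)=1$ and the characteristic is not two, we do not decide between the values $2$ and $3$. In positive characteristic and outside type $A$, we prove only the upper bound.

The strategy has a parallel in the work of Cruz and Erdmann on $S(p,2p)$ \cite{CE25}. They induce periodic resolutions from the Brauer tree algebras of a smaller symmetric group, assemble them into resolutions by Young modules, and double the resulting length by means of a duality. An upper bound and a dominant dimension then turn out to agree. We have to deal with an unknown generator, so we work with bimodules. We resolve $\cH$ by bimodules induced from parabolic subalgebras and double the resolution by taking its tensor square. On the square we write down cocycles that restrict to periodic resolutions over the smallest relevant parabolic subalgebras. This produces a self-extension of degree $2\rho(B)$ of every generator that defines a resolution. The cocycles exist over any ring, and a lifting argument then lowers the degree by one. For the lower bound over $\C$ we use the same doubling theorem as \cite{CE25}, which is due to Fang and Koenig \cite{FK} and was extended in \cite{CE24}.

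The resolution of $\cH$ is a two-sided form of the Salvetti complex \cite{Sal}, and is closely related to the $q$-analogues of the Coxeter complex in \cite{Ma94, LS}. The cocycles are modelled on the equivariant cycle classes of unions of flats in the complexified reflection arrangement. We use neither description in the proofs.

\subsection*{Outline of the paper}
Section \ref{prelim} collects the facts we need on dominant dimension, lifting of modules and Coxeter groups. In Subsection \ref{resolving} we construct the bimodule resolution, and in Subsection \ref{doubling} the cocycles on its square. In Section \ref{selfext} we obtain self-extensions of modules and prove Theorem \ref{thmA}. Section \ref{values} contains the proof of Theorem \ref{thmB}: type $A$ is treated in Subsection \ref{subA}, category $\cO$ in Subsection \ref{subO}, and Ariki--Koike algebras in Subsection \ref{subAK}.

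\section{Preliminaries}\label{prelim}

Modules are finitely generated left modules unless we say otherwise. We write $\add M$ for the category of direct summands of finite direct sums of copies of $M$.

\subsection{Homological dimensions}

Let $E$ be a finite-dimensional algebra. The \emph{dominant dimension} $\domdim X$ of an $E$-module $X$ is the supremum of all $d$ such that the first $d$ terms of its minimal injective coresolution are projective. We write $\domdim E$ for the dominant dimension of the regular module.

Let $A$ be self-injective and let $M$ be a generator, that is, $A\in\add M$. By M\"uller's theorem \cite{Mu},
\begin{equation}\label{muller}
\domdim \End_A(M)^{op}=1+\inf\{i\geq 1\colon \Ext^i_A(M,M)\neq 0\}.
\end{equation}
We call $M$ a \emph{resolving generator} if $\End_A(M)^{op}$ has finite global dimension. Thus $\rigdim A$ is the supremum of (\ref{muller}) over all resolving generators. It is a Morita invariant, it is infinite if $A$ is semisimple, and it is the minimum of the rigidity dimensions of the blocks of $A$.

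\begin{Lemma}\label{finiteres}
If $M$ is a resolving generator, then every $A$-module has a finite resolution by modules in $\add M$.
\end{Lemma}
\begin{proof}
Put $E=\End_A(M)^{op}$. As $M$ is a generator, the functor $M\otimes_E-$ is exact and $M\otimes_E\Hom_A(M,X)\cong X$ for every $X$. Apply this functor to a finite projective resolution of $\Hom_A(M,X)$.
\end{proof}

The doubling theorem reads as follows.

\begin{Theorem}[{\cite[Theorem 4.3]{FK}, \cite[Theorem 3.1]{CE24}}]\label{FKthm}
Let $E$ be a quasi-hereditary algebra with a simple preserving duality and with $\domdim E\geq 2$. If $\sT$ is its characteristic tilting module, then $\domdim E=2\domdim \sT$.
\end{Theorem}

\subsection{Lifting to orders}

Let $R$ be a complete discrete valuation ring with uniformiser $\pi$, residue field $k$ and field of fractions $\K$. Let $\tilde A$ be an $R$-algebra that is free of finite rank. Put $A=k\otimes_R\tilde A$ and $A_\K=\K\otimes_R\tilde A$. A \emph{lift} of an $A$-module $M$ is an $R$-free $\tilde A$-module $\tilde M$ with $k\otimes_R\tilde M\cong M$.

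By Green's lifting theorem \cite{Gr}, a lift exists whenever $\Ext^2_A(M,M)=0$. Indeed, the obstruction to passing from $R/\pi^j$ to $R/\pi^{j+1}$ lies in this group for every $j$. Given a lift, we have $\Ext^i_{\tilde A}(\tilde M,M)\cong\Ext^i_A(M,M)$. So multiplication by $\pi$ on $\tilde M$ gives exact sequences
\begin{equation}\label{UCT}
0\to \Ext^i_{\tilde A}(\tilde M,\tilde M)/\pi\to \Ext^i_A(M,M)\to \Ext^{i+1}_{\tilde A}(\tilde M,\tilde M)[\pi]\to 0
\end{equation}
for $i\geq 0$, where $[\pi]$ denotes the kernel of $\pi$.

\begin{Prop}\label{semicont}
Assume that $A$ and $A_\K$ are self-injective and that $\rigdim A\geq 4$. Then $\rigdim A\leq\rigdim A_\K$.
\end{Prop}
\begin{proof}
Let $M$ be a resolving generator such that $E=\End_A(M)^{op}$ has dominant dimension at least $d\geq 4$. We may assume that $M=A\oplus M'$. By (\ref{muller}), the module $M'$ has a lift $\tilde M'$. Put $\tilde M=\tilde A\oplus\tilde M'$ and $\tilde E=\End_{\tilde A}(\tilde M)^{op}$.

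By (\ref{UCT}) and Nakayama's lemma, $\Ext^i_{\tilde A}(\tilde M,\tilde M)=0$ for $1\leq i\leq d-2$. The case $i=0$ of (\ref{UCT}) then gives $k\otimes_R\tilde E\cong E$. An $R$-free $\tilde E$-module has the same projective dimension as its reduction modulo $\pi$, and every $\K\otimes_R\tilde E$-module is obtained from such a module by extension of scalars. Hence $\K\otimes_R\tilde E$ has finite global dimension. It is a resolution of $A_\K$, and its dominant dimension is at least $d$ by (\ref{muller}).
\end{proof}

\subsection{Coxeter groups and Hecke algebras}\label{coxeter}

We refer to \cite{GP} for the facts recalled here. Let $(W,S)$ be a finite Coxeter system with length function $l$. In the geometric representation, let $\alpha_s$ be the simple root of $s\in S$. For $I\subseteq S$ put $\Pi_I=\{\alpha_s\colon s\in I\}$, and let $w_I$ be the longest element of $W_I$. We denote by $W^I$ and ${}^IW$ the sets of minimal representatives of the cosets $wW_I$ and $W_Iw$, respectively. \emph{Deodhar's lemma} states that for $w\in W^I$ and $s\in S$, either $sw\in W^I$ or $sw=wt$ with $t\in I$.

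Fix a total order on $S$. For $s\in L\subseteq S$ put $\epsilon(s,L)=(-1)^{|\{t\in L\colon t<s\}|}$. For $I,J\subseteq S$ put
$$N(I,J)=\{d\in W\colon d\Pi_J=\Pi_I\}.$$
An element $d\in N(I,J)$ lies in ${}^IW\cap W^J$ and satisfies $W_Id=dW_J$. It induces a bijection between the ordered sets $J$ and $I$, whose sign we denote by $\sg(d)$. The subset $J$ will always be clear from the context.

Parts (a) and (c) of the next lemma are standard.

\begin{Lemma}\label{roots}
Let $L=I\sqcup\{s\}$. Put $u=w_Lw_I$, $I^*=w_LIw_L$ and $s^*=w_Lsw_L$, so that $u=w_{I^*}w_L$.
\begin{enumerate}[(a)]
\item The only $v\in W_L$ with $v\Pi_I\subseteq\Pi_L$ are $1$ and $u$. Moreover, $u\in N(I^*,I)$.
\item We have $(-1)^{l(u)}\epsilon(s,L)+\sg(u)\epsilon(s^*,L)=0$.
\item Let $J\subseteq S$ and $y\in{}^LW\cap W^J$. If $vy\Pi_J\subseteq \Pi_L$ for some $v\in W_L$, then $y\Pi_J\subseteq\Pi_L$.
\end{enumerate}
\end{Lemma}
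\begin{proof}
We have $u\Pi_I=w_L(-\Pi_I)=\Pi_{I^*}$. Suppose that $v\in W_L$ and $v\Pi_I=\Pi_L\setminus\{\alpha_t\}$. If $v\alpha_s$ is positive, then $v=1$. Otherwise, $\alpha_t$ has a negative coefficient in $v\alpha_s$. It has the same coefficient in $vw_I\alpha_s$, since $w_I\alpha_s\in\alpha_s+\mathbb{R}\Pi_I$. So $vw_I$ sends all of $\Pi_L$ to negative roots, and $vw_I=w_L$. This proves (a).

For (b), let $\omega_I$ be the exterior product of the roots in $\Pi_I$ in increasing order. Then $\alpha_s\wedge\omega_I=\epsilon(s,L)\omega_L$. Apply $u$ to this equation, and use that $u\omega_L=(-1)^{l(u)}\omega_L$, $u\omega_I=\sg(u)\omega_{I^*}$ and $u\alpha_s\in-\alpha_{s^*}+\mathbb{R}\Pi_{I^*}$.

For (c), let $\alpha\in\Pi_J$. The root $y\alpha$ is positive and lies in $\mathbb{R}\Pi_L$, so $y\alpha=\sum_{t\in L}c_t\alpha_t$ with $c_t\geq 0$. Then $\alpha=\sum_t c_t\,y^{-1}\alpha_t$, and all the roots $y^{-1}\alpha_t$ are positive. Since $\alpha$ is simple, only one $c_t$ is non-zero.
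\end{proof}

Let $R$ be a commutative ring, and let $q_s\in R^\times$ be parameters that agree on conjugate elements of $S$. The \emph{Iwahori--Hecke algebra} $\cH$ has an $R$-basis $\{T_w\colon w\in W\}$. Its multiplication is determined by $T_vT_w=T_{vw}$ when $l(vw)=l(v)+l(w)$, and by
$$T_s^2=a_sT_s+q_s,\qquad\text{where } a_s=q_s-1.$$
It is free over each parabolic subalgebra $\cH_I$ on either side. The elements $T_w$ with $w$ in a fixed double coset $W_IyW_J$ span an $(\cH_I,\cH_J)$-bimodule, which is generated by $T_y$ when $y\in{}^IW\cap W^J$. The assignment
$$\sigma_I(T_s)=a_s-T_{w_Isw_I}=-q_sT_{w_Isw_I}^{-1}\qquad(s\in I)$$
defines an automorphism of $\cH_I$ with $\sigma_I^2=1$.

Over a field, all the algebras $\cH_I$ are symmetric. Every $\cH_I$-module is a direct summand of the restriction of its induced module. Hence the minimum of $\rho(B)$ over the non-semisimple blocks $B$ of $\cH$ is the least $|I|$ for which $\cH_I$ is not semisimple.

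\section{Resolutions by Young bimodules}

In this section $R$ is an arbitrary commutative ring.

\subsection{Resolving the regular bimodule}\label{resolving}

\begin{Def}
For $I\subseteq S$, the \emph{Young bimodule} $C_I$ is the $\cH$-bimodule with one generator $[I]$ and relations $h[I]=[I]\sigma_I(h)$ for $h\in\cH_I$. Equivalently, the relations are
\begin{equation}\label{rel}
T_s[I]+[I]T_{w_Isw_I}=a_s[I]\qquad(s\in I).
\end{equation}
\end{Def}

The bimodule $C_I$ is free as a right module, with basis $\{T_x[I]\colon x\in W^I\}$. For an $\cH$-module $X$, the module $C_I\otimes_\cH X$ is obtained by restricting $X$ to $\cH_I$, twisting by $\sigma_I$ and inducing back to $\cH$.

Let $I\subseteq L$. For $w\in W_L\cap W^I$, define $w'$ by
$$w\,w_I\,w'=w_L.$$
The lengths of the three factors add up to $l(w_L)$, and $w\mapsto w'$ is a bijection from $W_L\cap W^I$ onto $W_L\cap{}^IW$.

\begin{Lemma}\label{differential}
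There is a homomorphism of bimodules $\partial_{L,I}\colon C_L\to C_I$ with
$$\partial_{L,I}[L]=\sum_{w\in W_L\cap W^I}(-1)^{l(w)}\,T_w[I]T_{w'}.$$
If $I\subseteq J\subseteq L$, then $\partial_{J,I}\partial_{L,J}=\partial_{L,I}$.
\end{Lemma}
\begin{proof}
Let $s\in L$ and $s^*=w_Lsw_L$. Let $\lambda$ be left multiplication by $T_s$ on $C_I$, and let $\mu$ be right multiplication by $T_{s^*}$. By (\ref{rel}), we must show that $\theta=\lambda+\mu-a_s$ annihilates the sum. We group the terms according to Deodhar's lemma.

Suppose that $w$ and $sw$ both lie in $W^I$, with $l(sw)>l(w)$. Then $w'=(sw)'s^*$ and $l(w')=l((sw)')+1$. So the terms of $w$ and $sw$ add up to $\pm(\mu-\lambda)(T_w[I]T_{(sw)'})$. Since $\lambda$ and $\mu$ commute and satisfy the same quadratic relation, $\theta(\mu-\lambda)=0$.

Suppose now that $sw=wt$ with $t\in I$, and put $t^\circ=w_Itw_I$. Then $w's^*=t^\circ w'$. Hence $T_sT_w=T_wT_t$ and $T_{w'}T_{s^*}=T_{t^\circ}T_{w'}$, and therefore
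$$\theta(T_w[I]T_{w'})=T_w\big(T_t[I]+[I]T_{t^\circ}-a_t[I]\big)T_{w'}=0.$$

For the last claim, each element of $W_L\cap W^I$ is uniquely a product $vw$ with $v\in W_L\cap W^J$ and $w\in W_J\cap W^I$. The identity $vw\,w_I\,w'v'=v\,w_J\,v'=w_L$ gives $(vw)'=w'v'$, and lengths add in all these products.
\end{proof}

It follows that we obtain a complex $\cC$ of bimodules by putting
$$\cC_i=\bigoplus_{|L|=i}C_L,\qquad \partial[L]=\sum_{s\in L}\epsilon(s,L)\,\partial_{L,L\setminus\{s\}}[L].$$
We have $\cC_0=\cH\otimes_R\cH$ and $\partial[\{s\}]=1\otimes T_s-T_s\otimes 1$. So multiplication defines a chain map $\cC\to\cH$.

\begin{Prop}\label{exact}
The map $\cC\to\cH$ is a homotopy equivalence of complexes of right $\cH$-modules.
\end{Prop}
\begin{proof}
Both complexes are bounded and consist of free right modules, so it suffices to prove that the map is a quasi-isomorphism. Define the \emph{height} of the basis element $T_x[I]$, $x\in W^I$, to be $l(xw_I)$. Let $F_j$ be the right submodule of $\cC$ generated by the basis elements of height at most $j$.

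For $x\in W^L$, the boundary of $T_x[L]$ is a signed sum of terms $T_{xw}[I]T_{w'}$. Here $xw\in W^I$, and $T_{xw}[I]$ has height $l(xw_L)-l(w')$. So $F_j$ is a subcomplex, and in the associated graded complex only the terms with $w'=1$ survive. For these terms $xww_I=xw_L$.

Thus $F_j/F_{j-1}$ is a direct sum of complexes indexed by the elements $v\in W$ of length $j$. The summand of $v$ has basis $T_{vw_I}[I]$, where $I$ runs through the subsets of the right descent set of $v$. After multiplying each basis element by $(-1)^{l(w_I)}$, this summand becomes the augmented chain complex of the simplex on the descent set, with coefficients in $\cH$. It is exact when $j>0$. Finally, $F_0=[\emptyset]\cH$ maps isomorphically onto $\cH$.
\end{proof}

\subsection{Doubling the resolution}\label{doubling}

Put $\cD=\cC\otimes_\cH\cC$. Applying Proposition \ref{exact} twice shows that the augmentation $\cD\otimes_\cH M\to M$ is a quasi-isomorphism for every $\cH$-module $M$.

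Let $I,J\subseteq S$ with $|I|=|J|$. Define an $R$-linear map $f_{I,J}\colon\cH\to\cH$ by setting, for $h\in\cH_I$ and $d\in{}^IW$,
$$f_{I,J}(hT_d)=\begin{cases}\sg(d)\,\sigma_I(h)T_d,&\text{if } d\in N(I,J),\\ 0,&\text{otherwise.}\end{cases}$$
For $d\in N(I,J)$, conjugation by $T_d$ is an isomorphism $\cH_J\to\cH_I$ that sends $T_t$ to $T_{dtd^{-1}}$, and so it intertwines $\sigma_J$ and $\sigma_I$. On the double cosets that contain no such $d$, the map $f_{I,J}$ vanishes. Therefore
$$f_{I,J}(hxg)=\sigma_I(h)f_{I,J}(x)\sigma_J(g)\qquad(h\in\cH_I,\ x\in\cH,\ g\in\cH_J).$$
Consequently, $[I]x[J]\mapsto f_{I,J}(x)$ defines a homomorphism of bimodules $C_I\otimes_\cH C_J\to\cH$.

For $1\leq c\leq|S|$, let $\phi_c\colon\cD_{2c}\to\cH$ be given by these maps on the summands with $|I|=|J|=c$, and by zero on the other summands.

\begin{Prop}\label{cocycle}
We have $\phi_c\partial=0$.
\end{Prop}
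\begin{proof}
Only the summands of $\cD_{2c+1}$ of bidegree $(c+1,c)$ or $(c,c+1)$ need to be considered. Let $|L|=c+1$.

\emph{Bidegree $(c+1,c)$.} Let $|J|=c$. The bimodule $C_L\otimes_\cH C_J$ is generated by the elements $[L]T_y[J]$ with $y\in{}^LW\cap W^J$. The image of such an element under $\phi_c\partial$ is
$$\sum_{s\in L}\epsilon(s,L)\sum_{w\in W_L\cap W^{I}}(-1)^{l(w)}\,T_w\,f_{I,J}(T_{w'y}),\qquad\text{where } I=L\setminus\{s\}.$$
As $w'y\in{}^IW$, a term vanishes unless $w'y\in N(I,J)$. Suppose that some term is non-zero. By Lemma \ref{roots}(c), there is a decomposition $L=I_0\sqcup\{s_0\}$ with $y\Pi_J=\Pi_{I_0}$. Put $u=w_Lw_{I_0}$. By Lemma \ref{roots}(a), exactly two terms are non-zero. One has $I=I_0$, $w'=1$ and $w=u$. The other has $I=I_0^*$, $w'=u$ and $w=1$. Their sum is
$$\sg(y)\Big((-1)^{l(u)}\epsilon(s_0,L)+\sg(u)\epsilon(s_0^*,L)\Big)T_{uy},$$
which is zero by Lemma \ref{roots}(b).

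\emph{Bidegree $(c,c+1)$.} Let $|I|=c$ and $y\in{}^IW\cap W^L$. Up to the sign $(-1)^c$, the image of $[I]T_y[L]$ is
$$\sum_{s\in L}\epsilon(s,L)\sum_{w\in W_L\cap W^{J}}(-1)^{l(w)}f_{I,J}(T_{yw})\,T_{w'},\qquad\text{where } J=L\setminus\{s\}.$$
A term vanishes unless $yw\in W_Id=dW_J$ for some $d\in N(I,J)$. In that case $yw=d$, because both elements lie in $W^J$. Suppose that some term is non-zero. By Lemma \ref{roots}(c) applied to $y^{-1}$, we have $y^{-1}\Pi_I=\Pi_{J_0}$ with $L=J_0\sqcup\{s_0\}$. Put $u=w_Lw_{J_0}$. Again exactly two terms are non-zero. One has $J=J_0$, $w=1$ and $w'=u^{-1}$. The other has $J=J_0^*$, $w=u^{-1}$ and $w'=1$. Their sum is
$$\sg(y)\Big(\epsilon(s_0,L)+(-1)^{l(u)}\sg(u)\epsilon(s_0^*,L)\Big)T_{yu^{-1}},$$
which is zero by Lemma \ref{roots}(b).
\end{proof}

\begin{Def}
For an $\cH$-module $M$, let $\zeta_c(M)\in\Ext^{2c}_\cH(M,M)$ be the morphism in the derived category given by
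$$M\xleftarrow{\ \sim\ }\cD\otimes_\cH M\xrightarrow{\ \phi_c\otimes M\ }M[2c].$$
\end{Def}

For $K\subseteq S$, a superscript $K$ indicates that a construction is carried out for $\cH_K$, using the induced order on $K$.

\begin{Lemma}\label{compat}
Let $M$ be an $\cH$-module.
\begin{enumerate}[(a)]
\item If $|K|\geq c$, then the restriction of $\zeta_c(M)$ to $\cH_K$ is $\zeta^K_c(M)$.
\item If $M$ is free over $R$ and $R\to k$ is a ring homomorphism, then $k\otimes^{\mathbf{L}}_R-$ sends $\zeta_c(M)$ to $\zeta_c(k\otimes_RM)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The assignment $[I]\mapsto[I]$ defines a chain map of $\cH_K$-bimodules $\cC^K\to\cC$. It induces a chain map $\cD^K\otimes_{\cH_K}M\to\cD\otimes_\cH M$ that commutes with the augmentations. For $I,J\subseteq K$, the map $f_{I,J}$ restricts on $\cH_K$ to $f^K_{I,J}$. So this chain map also intertwines $\phi^K_c$ and $\phi_c$, which gives (a).

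In (b), the terms of $\cD\otimes_\cH M$ are free over $R$, and the formulas that define $\cD$ and $\phi_c$ commute with base change.
\end{proof}

\section{Self-extensions of modules over Hecke algebras}\label{selfext}

From now on $\cH$ is defined over a field $k$.

\subsection{Self-extensions in even and odd degree}

Let $M$ be a non-projective $\cH$-module. Let $c\geq 1$ be the least size of a subset $K\subseteq S$ such that $M$ is not projective over $\cH_K$, and fix such a subset $K$ with $|K|=c$.

\begin{Prop}\label{even}
The class $\zeta_c(M)$ is non-zero.
\end{Prop}
\begin{proof}
By Lemma \ref{compat}(a), we may assume that $K=S$. Then $M$ is projective over every proper parabolic subalgebra. The top term of $\cD$ is $\cD_{2c}=C_S\otimes_\cH C_S$. Since $N(S,S)=\{1\}$, the map $\phi_c$ is an isomorphism from this term onto $\cH$. Hence $\zeta_c(M)$ is, up to sign, the class of an exact sequence
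\begin{equation}\label{periodic}
0\to M\to X_{2c-1}\to\cdots\to X_0\to M\to 0,
\end{equation}
where $X_i=\cD_i\otimes_\cH M$.

We claim that the modules $X_i$ are projective. They are direct sums of modules $C_I\otimes_\cH C_J\otimes_\cH M$ with $(I,J)\neq(S,S)$, and it suffices to show that $C_J\otimes_\cH M$ is projective over $\cH_I$. If $J\neq S$, then $C_J\otimes_\cH M$ is induced from a projective $\cH_J$-module, so it is projective. If $J=S$, it is the twist of $M$ by $\sigma_S$. In this case $I\neq S$, and $\sigma_S(\cH_I)$ is a proper parabolic subalgebra. The claim follows.

By dimension shifting, the class of (\ref{periodic}) vanishes only if the inclusion $M\to X_{2c-1}$ splits. This is impossible, because $M$ is not projective.
\end{proof}

For the trivial module of $k\cS_p$ in characteristic $p$, the sequence (\ref{periodic}) is, up to split summands, one period of the resolution given by the Brauer tree.

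\begin{Prop}\label{odd}
If $\Ext^2_\cH(M,M)=0$, then $\Ext^{2c-1}_\cH(M,M)\neq 0$.
\end{Prop}
\begin{proof}
Choose a complete discrete valuation ring $R$ with residue field $k$ whose field of fractions $\K$ has characteristic zero. One can take $k[[t]]$ if $k$ has characteristic zero, and a Cohen ring otherwise.

The discriminant of the trace form of the regular representation of a Hecke algebra of $W$ is a polynomial in the parameters with integer coefficients. It is non-zero, since it does not vanish for the group algebra $\mathbb{Q}W$. Each $q_s$ has infinitely many lifts to $R$, so we may choose lifts at which this polynomial does not vanish. For the resulting Hecke algebra $\tilde\cH$ over $R$, the algebra $\K\otimes_R\tilde\cH$ is semisimple.

By Green's theorem, $M$ has a lift $\tilde M$. By Lemma \ref{compat}(b) and Proposition \ref{even}, the class $\zeta_c(\tilde M)$ is non-zero. Thus $\Ext^{2c}_{\tilde\cH}(\tilde M,\tilde M)$ is a non-zero $R$-module, and it is a torsion module by semisimplicity. So it contains a non-zero element killed by $\pi$. Now apply (\ref{UCT}) with $i=2c-1$.
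\end{proof}

Proposition \ref{odd} says nothing when $c=1$. In characteristic two there is a direct argument for that case.

\begin{Lemma}\label{chartwo}
If $c=1$ and $k$ has characteristic two, then $\Ext^1_\cH(M,M)\neq 0$.
\end{Lemma}
\begin{proof}
Write $K=\{s\}$. As $\cH_K$ is not semisimple, $q_s=1$ and $\cH_K=k[T_s]/(T_s-1)^2$. Let $T_t$ act on $M\otimes_kk[x]/(x^2)$ as $T_t\otimes(1+x)$ if $t$ is conjugate to $s$, and as $T_t\otimes 1$ otherwise. The braid relations are preserved, and so are the quadratic relations because $(1+x)^2=1$. This defines a self-extension of $M$. Over $\cH_K$, the module $M$ has a one-dimensional direct summand, and the corresponding summand of the extension does not split.
\end{proof}

\subsection{The upper bound}

\begin{Theorem}\label{upper}
Let $B$ be a non-semisimple block of $\cH$. Then $\rigdim B\leq 2\rho(B)+1$. If $\rho(B)\geq 2$ or $k$ has characteristic two, then $\rigdim B\leq 2\rho(B)$.
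\end{Theorem}
\begin{proof}
Let $M$ be a resolving generator of $B$, and let $I\subseteq S$. Suppose that $M$ is projective over $\cH_I$. By Lemma \ref{finiteres}, every $B$-module then has finite projective dimension over $\cH_I$. As $\cH_I$ is self-injective, every $B$-module is projective over $\cH_I$. It follows that the integer $c$ attached to $M$ above equals $\rho(B)$.

Proposition \ref{even} gives $\Ext^{2c}_B(M,M)\neq 0$, so the first bound follows from (\ref{muller}). If $c\geq 2$, then $2\leq 2c-1$, and Proposition \ref{odd} gives $\Ext^i_B(M,M)\neq 0$ for some $1\leq i\leq 2c-1$. If $c=1$ and the characteristic is two, the same holds by Lemma \ref{chartwo}. The second bound again follows from (\ref{muller}).
\end{proof}

Let $E=\End_B(M)^{op}$ be a quasi-hereditary resolution of $B$, with Schur functor $F=M\otimes_E-$. Following \cite{Rou}, we say that $E$ is a \emph{$d$-faithful cover} if $F$ induces isomorphisms on $\Ext^i$, for $0\leq i\leq d$, between all modules with a standard filtration. The largest such $d$ is the \emph{Hemmer--Nakano dimension}.

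\begin{Cor}\label{HNbound}
Let $B$ be a non-semisimple block of $\cH$, and let $E$ be a quasi-hereditary resolution of $B$ with a simple preserving duality. Then $\domdim E\leq 2\rho(B)$. If $E$ is a $d$-faithful cover with $d\geq 0$, then $d\leq\rho(B)-2$.
\end{Cor}
\begin{proof}
By Theorem \ref{upper}, $\domdim E\leq 2\rho(B)+1$. By Theorem \ref{FKthm}, this dimension equals $2\domdim\sT$. Hence $\domdim\sT\leq\rho(B)$, which proves the first claim.

Assume that $E$ is $d$-faithful, and let $G=\Hom_B(M,-)$. Since $FE=M$, we have $GF\sT\cong\sT$ and $\Ext^i_B(M,F\sT)=0$ for $1\leq i\leq d$. Applying $G$ to an injective coresolution $I^\bullet$ of $F\sT$ gives an exact sequence
$$0\to\sT\to GI^0\to\cdots\to GI^{d+1}.$$
Each $GI^j$ is projective because $I^j\in\add M$, and injective because $G$ is right adjoint to an exact functor. So $d+2\leq\domdim\sT\leq\rho(B)$.
\end{proof}

\section{Rigidity dimensions of Hecke algebras}\label{values}

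\subsection{Symmetric groups and Hecke algebras of type $A$}\label{subA}

Let $W=\cS_n$, with parameter $q\in k^\times$. The \emph{quantum characteristic} $e$ is the least positive integer with $1+q+\cdots+q^{e-1}=0$, or $\infty$ if there is none. For $J\subseteq K$, let $\Ind_J^Kk$ be the $\cH_K$-module induced from the trivial $\cH_J$-module. Put $Y=\bigoplus_{J\subseteq S}\Ind_J^Sk$. We use the following facts, of which the first three can be found in \cite{Ma99}.
\begin{enumerate}[(i)]
\item The algebra $\cH_q(\cS_a)$ is split semisimple if $a<e$. Its trivial module is not projective if $a=e$.
\item The restriction of $\Ind_J^Kk$ to $\cH_I$ is a direct sum of modules of the form $\Ind_{J'}^Ik$.
\item The algebra $\End_\cH(Y)^{op}$ is Morita equivalent to the $q$-Schur algebra $S_q(n,n)$. It is quasi-hereditary, so $Y$ is a resolving generator.
\item If $n\geq e$, then $\domdim S_q(n,n)=2(e-1)$ (see \cite{KN, FK} for $q=1$ and \cite{FM} in general).
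\end{enumerate}

\begin{Lemma}\label{young}
Let $X$ be a direct summand of a direct sum of modules $\Ind_J^Kk$ with $J\subseteq K$. If $X$ is projective over $\cH_I$ for all $I\subseteq K$ with $|I|\leq e-1$, then $X$ is projective over $\cH_K$.
\end{Lemma}
\begin{proof}
We argue by induction on $|K|$. We may assume that $X$ is an indecomposable summand of a single module $\Ind_J^Kk$.

Suppose that $J\neq K$. By (ii) and induction, $X$ is projective over $\cH_J$. The counit $\cH_K\otimes_{\cH_J}X\to X$ splits, since it splits for every induced module and is natural. So $X$ is projective.

Suppose that $J=K$. Then $X$ is the trivial module. By (i), the set $K$ does not contain $e-1$ consecutive simple reflections. Hence $\cH_K$ is semisimple.
\end{proof}

\begin{Theorem}\label{typeA}
Let $k$ be any field and let $B$ be a non-semisimple block of $\cH_q(\cS_n)$. Then $\rho(B)=e-1$. If $q\neq-1$ or $k$ has characteristic two, then
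$$\rigdim B=2(e-1),$$
and this value is attained by the corresponding block of the $q$-Schur algebra. In particular, every non-semisimple block of $k\cS_n$ in characteristic $p$ has rigidity dimension $2(p-1)$.
\end{Theorem}
\begin{proof}
By (i), we have $n\geq e$ and $\rho(B)\geq e-1$. Let $Y_B$ be the component of $Y$ in $B$. By (iii), it is a resolving generator of $B$. It is not projective, because $B$ has infinite global dimension. So Lemma \ref{young} gives $\rho(B)\leq e-1$.

By (iv), $\rigdim B\geq\domdim\End_B(Y_B)^{op}\geq 2(e-1)$. As $e=2$ holds precisely when $q=-1$, the opposite inequality is given by Theorem \ref{upper}. For the last claim take $q=1$, so that $e=p$.
\end{proof}

\subsection{Category $\cO$}\label{subO}

In this subsection $k=\C$, and $W$ is either a finite Coxeter group or the complex reflection group $G(m,1,n)$ with $m\geq 2$. In the second case, $S$ is the usual set of $n$ generating reflections and $\cH$ is the Ariki--Koike algebra. It is symmetric \cite{MM}, and we define $\rho(B)$ for its blocks by the same formula as before.

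Let $V$ be the reflection representation, of dimension $n=|S|$. Let $\bH$ be a rational Cherednik algebra of $W$ whose parameter corresponds to that of $\cH$, up to rescaling the generators, and let $\cO$ be its category $\cO$. Objects of $\cO$ are finitely generated over $\C[V]$, so they have a support in $V$. We need the following results.

\begin{enumerate}[(O1)]
\item \cite[Sections 2 and 5]{GGOR} The category $\cO$ is the module category of a quasi-hereditary algebra. There is a projective object $P_{\KZ}$ with $\End(P_{\KZ})^{op}\cong\cH$. The functor $\KZ=\Hom(P_{\KZ},-)$ is fully faithful on projective objects and induces a bijection between blocks. It annihilates exactly the objects whose support is different from $V$. If $L$ is simple and $\KZ(L)\neq 0$, then the projective cover of $L$ is injective.
\item \cite[Section 4]{GGOR} If $X\in\cO$ has a standard filtration, then $\Ext^j_\bH(X,\bH)=0$ for $j\neq n$. The functor $\mathbb{D}=\Ext^n_\bH(-,\bH)$ is an exact anti-equivalence between the objects with a standard filtration for $\bH$ and those for $\bH^{op}$. It sends tilting objects to projective objects.
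\item \cite{BE}, \cite[Theorem 2.1]{Sh} The support of an object of $\cO$ is a union of $W$-translates of subspaces $V^{W_I}$. For $I\subseteq S$, there is an exact functor $\Res_I$ from $\cO$ to category $\cO$ of $W_I$, which has an exact right adjoint. We have $\Res_IX\neq 0$ if and only if $V^{W_I}\subseteq\supp X$. Moreover, $\KZ(\Res_IX)$ is the restriction of $\KZ(X)$ to $\cH_I$.
\end{enumerate}

For these groups, $\cO$ has a simple preserving duality. Indeed, realise $W$ by real orthogonal matrices or by monomial matrices, respectively. Then every $w\in W$ is conjugate in $W$ to its transpose. So transposition extends to an anti-involution of $\bH$ that interchanges $V$ and $V^*$, and the graded dual twisted by this anti-involution fixes every simple object.

Let $B$ be a non-semisimple block of $\cH$ and let $\cO_B$ be the corresponding block of $\cO$. By (O1), $\cO_B$ is the module category of a quasi-hereditary resolution $E_B$ of $B$. Since $B$ has infinite global dimension, $\cO_B$ has a simple object annihilated by $\KZ$. Let $\gamma(B)$ be the least codimension of the support of such an object.

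\begin{Lemma}\label{gamma}
We have $\rho(B)\leq\gamma(B)$.
\end{Lemma}
\begin{proof}
Let $L\in\cO_B$ be simple with support of codimension $\gamma(B)$, and let $P$ be its projective cover. By (O3), there is a subset $I$ with $|I|=\gamma(B)$ and $\Res_IL\neq 0$. The object $\Res_IP$ is projective and maps onto $\Res_IL$, and $\KZ(\Res_IL)=0$.

Suppose that $\KZ(P)$ is projective over $\cH_I$. As $\KZ$ is fully faithful on projective objects, $\Res_IP$ then lies in the additive closure of the object $P_{\KZ}$ of $W_I$. So it has no non-zero homomorphism to $\Res_IL$, a contradiction.
\end{proof}

\begin{Prop}\label{lower}
We have $\domdim E_B\geq 2\gamma(B)$.
\end{Prop}
\begin{proof}
Let $\sT$ be the characteristic tilting object of $\cO_B$. Let $L\in\cO_B$ be simple with $\KZ(L)=0$, and let $P_\bullet\to L$ be a projective resolution in $\cO$. By (O2), the complex $\mathbb{D}P_\bullet$ has cohomology $\Ext^{n+i}_\bH(L,\bH)$ in degree $i$, and $\mathbb{D}\sT$ is projective. Therefore
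$$\Ext^i_\cO(L,\sT)\cong H^i\Hom(\mathbb{D}\sT,\mathbb{D}P_\bullet)\cong\Hom\big(\mathbb{D}\sT,\Ext^{n+i}_\bH(L,\bH)\big).$$

The algebra $\bH$ has a filtration with associated graded algebra $\C[V\oplus V^*]\rtimes W$. For a good filtration on $L$, the group $\Ext^j_\bH(L,\bH)$ vanishes whenever the corresponding group for the associated graded module does. So it vanishes for $j<2n-\operatorname{GKdim}L$. As $L$ is graded and finitely generated over $\C[V]$, we have $\operatorname{GKdim}L=\dim\supp L\leq n-\gamma(B)$. Hence $\Ext^i_\cO(L,\sT)=0$ for $i<\gamma(B)$.

Thus the first $\gamma(B)$ terms of the minimal injective coresolution of $\sT$ involve only injective hulls of simple objects that are not annihilated by $\KZ$. These are projective, by (O1) and the duality. So $\domdim\sT\geq\gamma(B)$, and the result follows from Theorem \ref{FKthm}.
\end{proof}

\begin{Theorem}\label{complex}
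Let $W$ be a finite Coxeter group and let $B$ be a non-semisimple block of a Hecke algebra of $W$ over $\C$. Then $\rho(B)=\gamma(B)$ and $\domdim E_B=2\rho(B)$. If $\rho(B)\geq 2$, then $\rigdim B=2\rho(B)$.
\end{Theorem}
\begin{proof}
By Lemma \ref{gamma}, Proposition \ref{lower} and Corollary \ref{HNbound},
$$2\rho(B)\leq 2\gamma(B)\leq\domdim E_B\leq 2\rho(B).$$
The last claim now follows from Theorem \ref{upper}.
\end{proof}

In particular, if no parameter equals $-1$, then $\rigdim\cH$ is twice the least rank of a non-semisimple parabolic subalgebra.

\begin{Example}
Suppose that all parameters are equal to a primitive $e$-th root of unity, with $e\geq 3$. By \cite{GU}, the algebra $\cH_I$ fails to be semisimple exactly when $e$ divides a degree of $W_I$. In type $E_8$ we obtain the following values, and $\cH$ is semisimple for all other $e\geq 3$.
$$\begin{array}{c|cccccccccc}
e&3&4&5&6&7&8&9,12&10&14,18&15,20,24,30\\ \hline
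W_I&A_2&A_3&A_4&D_4&A_6&D_5&E_6&D_6&E_7&E_8\\
\rigdim\cH&4&6&8&8&12&10&12&12&14&16
\end{array}$$
\end{Example}

\subsection{Ariki--Koike algebras}\label{subAK}

Let $k$ be any field and let $m\geq 2$. Let $\cH=\cH_n(q;Q_1,\ldots,Q_m)$ be the Ariki--Koike algebra with non-zero parameters. Its generators $T_0,\ldots,T_{n-1}$ satisfy the braid relations of type $B_n$, together with
$$(T_0-Q_1)\cdots(T_0-Q_m)=0,\qquad (T_i-q)(T_i+1)=0\quad(i\geq 1).$$
Let $e$ be the quantum characteristic of $q$. Let $\delta$ be the least $d\geq 0$ with $Q_i=q^dQ_j$ for some $i\neq j$, or $\infty$ if there is none. We use two results.
\begin{enumerate}[(i)]
\item \cite{Ar} The algebra $\cH$ is semisimple if and only if $e>n$ and $\delta\geq n$.
\item \cite{DM} Suppose that the parameters $Q_i$ are divided into subsets, in such a way that no ratio of parameters from different subsets is a power of $q$. Then $\cH$ is Morita equivalent to the product, over all ways of distributing $n$ among the subsets, of the tensor products of the Ariki--Koike algebras of the subsets.
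\end{enumerate}

\begin{Theorem}\label{AK}
Assume that $\cH$ is not semisimple, that $q\neq-1$ and that the $Q_i$ are pairwise distinct. Put $r=\min\{e-1,\delta+1\}$. Then $\rigdim\cH\leq 2r$, with equality if $k=\C$.
\end{Theorem}
\begin{proof}
The assumptions give $r\geq 2$. Suppose that $\rigdim\cH>2r$. By Proposition \ref{semicont}, the same inequality holds for the generic fibre $\cH_\K$ of any deformation of the parameters over $k[[t]]$, and hence for every direct factor of $\cH_\K$. By (i), one of the following two cases occurs.

\emph{Case 1: $r=e-1$ and $e\leq n$.} Replace each $Q_i$ by $Q_i+t^i$. By (ii), $\cH_\K$ has a direct factor Morita equivalent to $\cH_q(\cS_n)$ over $\K$. This has rigidity dimension $2r$ by Theorem \ref{typeA}, a contradiction.

\emph{Case 2: $r=\delta+1\leq n$.} We may assume that $Q_2=q^\delta Q_1$. Replace $Q_i$ by $Q_i+t^i$ for $i\geq 3$. By (ii), $\cH_\K$ has a direct factor Morita equivalent to $\cH_n(q;Q_1,Q_2)$ over $\K$. After rescaling $T_0$, this is an Iwahori--Hecke algebra of type $B_n$. Its parabolic subalgebra of type $B_r$ is not semisimple by (i), so it has a block $B$ with $\rho(B)\leq r$. Theorem \ref{upper} gives $\rigdim B\leq\max\{2r,3\}=2r$, a contradiction.

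Now let $k=\C$. A parabolic subalgebra of rank less than $r$ is a tensor product of an algebra $\cH_a(q;Q_1,\ldots,Q_m)$ with $a<r$ and of algebras $\cH_q(\cS_b)$ with $b\leq r$. All of these are semisimple. Hence $\rho(B)\geq r$ for every non-semisimple block $B$ of $\cH$. By Lemma \ref{gamma} and Proposition \ref{lower}, $\rigdim B\geq\domdim E_B\geq 2r$ for all such blocks, and so $\rigdim\cH\geq 2r$.
\end{proof}

\end{document}
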